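\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sb}{\boldsymbol{\Sigma}}
\newcommand{\Pb}{\boldsymbol{\Pi}}
\newcommand{\Db}{\boldsymbol{\Delta}}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\Lab}{\operatorname{Lab}}
\newcommand{\Poss}{\operatorname{Poss}}
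\newcommand{\res}{\mathord{\restriction}}
\newcommand{\ext}{\trianglelefteq}
\newcommand{\txe}{\trianglerighteq}

\title{The local Delfino problem from one inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(1\leq n<\omega\) and suppose that \(L\) has an inaccessible
cardinal. We construct a generic extension of \(L\) in which every
\(\Sb^1_{n+2}\) set of reals is Lebesgue measurable and has the Baire
property, the reals have a lightface \(\Delta^1_{n+3}\) wellorder, and
\(\CH\) and \(\Sb^1_{n+3}\)-separation hold. The known models for
general \(n\) were extensions of \(M_n\), the canonical inner model
with \(n\) Woodin cardinals. By a theorem of Shelah, one inaccessible
is optimal.

Already \(\Pi^1_1\)-determinacy fails in the extension. The
adjacent-level question of Friedman and Schindler therefore has a
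negative answer for all \(n\), even or odd.
\end{abstract}

\section{Introduction}

A wellorder of the reals yields a nonmeasurable set of its own
projective complexity. If all \(\Sb^1_k\) sets are Lebesgue
measurable, a wellorder can thus be no simpler than
\(\Delta^1_{k+1}\). The mouse \(M_{n+1}\) attains this bound for
\(k=n+2\) \cite{steel}, and its regularity comes from
\(\Pb^1_{n+1}\)-determinacy. As a local form of Woodin's twelfth
Delfino problem, Friedman and Schindler \cite{fs} asked whether
determinacy must be present in such a situation. We use the indexing
of \cite{piside}.

\medskip
\noindent\textbf{Local question.}
For \(2\leq n<\omega\), is \(\Db^1_{n+1}\)-determinacy a consequence
of measurability and the Baire property for \(\Sb^1_{n+2}\) sets,
together with a lightface \(\Delta^1_{n+3}\) wellorder of the reals?

\medskip
Friedman treated \(n=1,2\) by Jensen coding
\cite[Theorem~8.51]{fbook}. For general \(n\), Friedman and Schindler
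obtained the regularity from finitely many strong cardinals, with a
lightface wellorder at level \(n+5\). The level \(n+3\) was reached
over \(M_n\) by Hoffelner and M\"uller \cite{sigmaside} and by
Hoffelner \cite{piside}. The model of \cite{piside} also satisfies
\(\Sb^1_{n+3}\)-separation: any two disjoint \(\Sb^1_{n+3}\) sets are
separated by a \(\Db^1_{n+3}\) set. That paper refutes
\(\Db^1_{n+1}\)-determinacy in its model for odd \(n\), and
\(\Pb^1_{n+1}\)-determinacy for all \(n\). We show that no Woodin or
strong cardinals are needed.

\begin{theorem}\label{thm:main}
Let \(1\leq n<\omega\) and suppose that there is an inaccessible
cardinal in \(L\). Then \(L\) has a set-generic extension satisfying
\(\CH\) in which
\begin{enumerate}
\item \(\Sb^1_{n+3}\)-separation holds,
\item the reals have a lightface \(\Delta^1_{n+3}\) wellorder, but no
good \(\Db^1_{n+3}\) wellorder,
\item every \(\Sb^1_{n+2}\) set is Lebesgue measurable and has the
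Baire property and the Ramsey property,
\item \(\Pi^1_1\)-determinacy fails, and hence so does
\(\Db^1_{n+1}\)-determinacy.
\end{enumerate}
\end{theorem}

A \(\Delta^1_k\) wellorder \(\prec\) of type \(\omega_1\) is
\emph{good} if the relation ``\(w\) enumerates \(\{x:x\preceq y\}\)''
is \(\Sigma^1_k\), and likewise with parameters. A simpler version of
the construction gives the opposite behavior at level \(n+3\).

\begin{theorem}\label{thm:good}
Under the same hypothesis, \(L\) has a set-generic extension
satisfying \(\CH\) and clauses (3) and (4) in which the reals have a
good lightface \(\Delta^1_{n+3}\) wellorder.
\end{theorem}

Shelah \cite{shelah} proved that \(\omega_1\) is inaccessible in \(L\)
if all \(\Sb^1_3\) sets are measurable. So we obtain the exact
consistency strength.

\begin{corollary}
For each \(n\geq1\), the theory \(\ZFC\) + ``all \(\Sb^1_{n+2}\) sets
are Lebesgue measurable and have the Baire property'' + ``the reals
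have a \(\Delta^1_{n+3}\) wellorder'' is equiconsistent with \(\ZFC\)
+ ``there is an inaccessible cardinal''.
\end{corollary}

The level of the wellorder cannot be lowered. The failure of
determinacy also occurs at the first possible level, since Borel games
are determined.

\paragraph{Relation with earlier work.}
The model of \cite{sigmaside} satisfies in addition
\(\mathsf{MA}_{\omega_1}\) and \(\Sigma^1_{n+2}\)-uniformization, and
the \(\Sb^1_{n+2}\) sets of \cite{fs} are universally Baire. We claim
none of these properties. Hoffelner \cite{global} has forced
\(\Sigma\)-separation at all levels \(\geq3\) over \(L\). His
extension preserves cardinals, so by Shelah's theorem it has a
nonmeasurable \(\Sb^1_3\) set. Friedman and Schrittesser \cite{fsch}
combine measurability with an iteration of Jensen coding, using a
Mahlo cardinal.

\paragraph{The forcing construction.}
First, since \(\omega_1\) has to be inaccessible to reals, we code
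subsets of an inaccessible \(\kappa\) by reals without collapsing
\(\kappa\). We use a reduced form of Jensen's forcing \cite{bjw} whose
conditions lie in \(L\) and which is closed under products. The proof
of distributivity by hulls and a fast scale is Jensen's, as explained
in \cite{fss}; see also \cite{fcoding}. We include full proofs, and
they need no fine structure beyond condensation.

Second, some of the coded sets are required to be branches through a
tree in \(L\). The tree is \(\Delta_{n+1}\)-definable and so generic
that \(\Sigma^1_{n+2}\) formulas do not notice the requirement. This
adapts an idea of Harrington \cite{har74}, developed by Kanovei and
Lyubetsky \cite{kl}.

Third, we define truth ``in the limit'' for the class of all reals
added by these products, in the manner of Robinson's infinite forcing
\cite{robinson}. Solovay's regularity argument \cite{solovay} applies
to this truth predicate. The final model is generated by a chain of
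such reals chosen inside a single product extension, so no iteration
theorem is required.

Finally, we obtain separation by Hoffelner's method of testing which
memberships are still possible in a class of extensions closed under
products \cite[Section~5]{piside}.

\paragraph{Organization.}
Sections~\ref{sec:coding} and~\ref{sec:tree} construct the coding
forcings and the tree. Section~\ref{sec:truth} treats the truth
predicate and Section~\ref{sec:allowable} the allowable extensions.
The model is built in Section~\ref{sec:iteration}, and the theorems
are proved in Section~\ref{sec:verification}.

Throughout, \(n\geq1\) is fixed and \(\kappa\) is the least
inaccessible cardinal of \(L\). Cardinals and cofinalities are those
of \(L\) unless another model is named. A set is \emph{small} if it
belongs to \(L_\kappa\). Reals are elements of \(2^\omega\), and
stronger conditions are smaller.

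\section{The coding forcings}\label{sec:coding}

In this section and the next we work in \(L\).

\subsection{Scales and hulls}

A \emph{level} is an uncountable cardinal below \(\kappa\). Every
level is a successor cardinal or singular. For a level \(\alpha\) and
\(\zeta<\alpha\), \emph{track \(\zeta\)} at \(\alpha\) is the set
\(\{\alpha\cdot\eta+\zeta:\eta<\alpha^+\}\). We make the following
choices, always taking the \(<_L\)-least object.

For each level \(\alpha\), let
\(\langle b^\alpha_\xi:\xi<\alpha^{++}\rangle\) be a sequence of
unbounded subsets of track \(0\) whose pairwise intersections are
bounded in \(\alpha^+\).

For each singular level \(\lambda\), let \(E_\lambda\) be a cofinal
subset of \(\lambda\) of order type \(\cf\lambda\), consisting of
successor cardinals above \(\cf\lambda\). Write \(f<^*f'\) if
\(f(\alpha)<f'(\alpha)\) for all large \(\alpha\in E_\lambda\). For
\(\xi<\lambda^+\), let \(\nu_\lambda(\xi)\) be the least
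\(\nu>\max(\lambda,\xi)\) with \(L_\nu\prec L_{\lambda^+}\). Choose
recursively \(f^\lambda_\xi\in\prod_{\alpha\in E_\lambda}\alpha^+\),
with values on track \(\cf\lambda\), which is \(<^*\)-above all
\(f^\lambda_\eta\), \(\eta<\xi\), and all members of the product that
lie in \(L_{\nu_\lambda(\xi)}\). This is possible because any
\(\lambda\) members of the product have a \(<^*\)-bound.

Given \(z\in L_{\kappa^+}\), let \(\theta_j\) be the \(j\)-th ordinal
\(\theta\) with \(z\in L_\theta\prec L_{\kappa^+}\). For a level
\(\alpha\geq j\), let \(H^j_\alpha\) be the Skolem hull in
\(L_{\kappa^+}\) of \((\alpha+1)\cup\{z\}\cup\{\theta_i:i<j\}\), and
put
\[
 \chi_j(\alpha)=H^j_\alpha\cap\alpha^+<\alpha^+ .
\]

\begin{lemma}\label{lem:hull}
Let \(\lambda>j\) be a singular level and \(\delta=\chi_j(\lambda)\).
\begin{enumerate}
\item \(\chi_j<^*f^\lambda_\delta\).
\item If some ordinal in \([\lambda,\kappa)\) is definable from \(z\)
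in \(L_{\kappa^+}\), then \(f^\lambda_\xi<^*\chi_j\) for all
\(\xi<\delta\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let \(\pi:H^j_\lambda\to L_{\bar\theta}\) be the transitive
collapse and \(\nu=\nu_\lambda(\delta)\). Since \(\delta\) is a
cardinal in \(L_{\bar\theta}\) but not in \(L_\nu\), we have
\(\bar\theta<\nu\). As \(H^j_\lambda\subseteq L_{\theta_j}\), the
\(\theta_i\), \(i<j\), are the only \(\theta\in H^j_\lambda\) with
\(z\in L_\theta\prec L_{\kappa^+}\). By elementarity, applied to one
formula at a time, their images are exactly the \(\theta<\bar\theta\)
with \(\pi(z)\in L_\theta\prec L_{\bar\theta}\). Hence
\(\chi_j\res\lambda\) can be computed from \(\bar\theta\) and
\(\pi(z)\) by taking hulls in \(L_{\bar\theta}\). It therefore belongs
to \(L_\nu\), and \(f^\lambda_\delta\) dominates it.

(2) Let \(H=\bigcup_{\alpha<\lambda}H^j_\alpha\), and let
\(\gamma<\kappa\) be the least ordinal in \(H\setminus\lambda\).
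Suppose \(\gamma>\lambda\). If \(\cf\gamma<\gamma\), then
\(\cf\gamma\in H\cap\gamma=\lambda\), so \(H\) would be cofinal in
\(\gamma\). If \(\gamma=\beta^+\), then \(\beta<\lambda\), so
\(\gamma<\lambda\). Thus \(\gamma\) is inaccessible, contrary to the
choice of \(\kappa\). So \(\lambda\in H\) and \(H=H^j_\lambda\). For
\(\xi<\delta\) and all large \(\alpha\in E_\lambda\) we now have
\(\lambda,\xi\in H^j_\alpha\), and hence
\(f^\lambda_\xi(\alpha)\in H^j_\alpha\cap\alpha^+\).
\end{proof}

\subsection{Columns and frames}

\begin{definition}
Let \(\mu\) be a successor level. A \emph{column condition} \(p\)
starting at \(\mu\) consists of a \emph{target string}
\(t\in2^{<\kappa}\), a bounded initial segment \(d\) of the levels
\(\geq\mu\), called its \emph{domain}, and for each \(\alpha\in d\) a
string \(p_\alpha\in2^{<\alpha^+}\) and a set \(R_\alpha\) of
\emph{restraints}, subject to the following.
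\begin{itemize}
\item[(C1)] If \(\alpha=\aleph_{\zeta+1}\in d\), then \(p_\alpha(1)\)
and \(t(\zeta)\) are defined and equal.
\item[(C2)] \(R_\alpha\subseteq\{\xi:p_{\alpha^+}(\xi)=1\}\) and
\(|R_\alpha|\leq\alpha\). If \(\alpha^+\notin d\), then
\(R_\alpha=\varnothing\).
\item[(C3)] Let \(\lambda\in d\) be singular. For \(\xi<|p_\lambda|\)
we have \(f^\lambda_\xi(\alpha)<|p_\alpha|\) for all large
\(\alpha\in E_\lambda\), and \(p_\lambda(\xi)=1\) if and only if
\(p_\alpha(f^\lambda_\xi(\alpha))=1\) for unboundedly many
\(\alpha\in E_\lambda\).
\item[(C4)] If \(\lambda\in d\) is singular, then
\(|p_\alpha|\leq f^\lambda_{|p_\lambda|}(\alpha)\) for all large
\(\alpha\in E_\lambda\).
\end{itemize}
We put \(q\leq p\) if each component of \(q\) extends or includes the
corresponding component of \(p\), and \(q_\alpha(\eta)=0\) whenever
\(|p_\alpha|\leq\eta<|q_\alpha|\) and \(\eta\in b^\alpha_\xi\) for
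some \(\xi\in R^p_\alpha\).
\end{definition}

\begin{lemma}\label{lem:extension}
Let \(p\) be a column condition. Let \(d'\supseteq d\) be a possible
domain, let \(t'\supseteq t\) be defined at all \(\zeta\) with
\(\aleph_{\zeta+1}\in d'\), and let
\(k\in\prod_{\alpha\in d'}\alpha^+\). There is \(q\leq p\) with target
string \(t'\), domain \(d'\) and \(|q_\alpha|\geq k(\alpha)\) for all
\(\alpha\in d'\).

If moreover \(\alpha_0\in d\) and \(\eta\geq|p_{\alpha_0}|\) lies on
track \(0\) and outside
\(\bigcup_{\xi\in R_{\alpha_0}}b^{\alpha_0}_\xi\), we can arrange that
\(q_{\alpha_0}(\eta)=1\).
\end{lemma}

\begin{proof}
Let \(z\) be the tuple of all the data and \(\chi=\chi_0\). For the
first assertion put \(Y=\varnothing\). For the second put
\(Y=\{(\alpha_0,\eta)\}\) if \(\alpha_0\) is a successor cardinal, and
otherwise
\[
 Y=\{(\alpha,f^{\alpha_0}_\eta(\alpha)):\alpha\in E_{\alpha_0}\cap d,\
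       f^{\alpha_0}_\eta(\alpha)\geq|p_\alpha|\}.
\]
For a successor level \(\alpha\in d'\), extend \(p_\alpha\) (the empty
string if \(\alpha\notin d\)) to a string \(q_\alpha\) of length
\(\chi(\alpha)\). The new digits are \(0\), except for the digit
prescribed by (C1) and a \(1\) at each position in \(Y\). For singular
\(\lambda\in d'\), let \(q_\lambda\) be the string of length
\(\chi(\lambda)\) prescribed by (C3). Add no restraints. By
Lemma~\ref{lem:hull}, \(q\) is a condition, and
\(k(\alpha)<\chi(\alpha)\).

Let \(\lambda\in d\) be singular. By (C3), \(q_\lambda\) extends
\(p_\lambda\). Suppose \(\xi\geq|p_\lambda|\). By (C4),
\(f^\lambda_\xi(\alpha)\geq|p_\alpha|\) for large \(\alpha\). So
\(q_\lambda(\xi)=1\) if and only if
\((\alpha,f^\lambda_\xi(\alpha))\in Y\) unboundedly often. This
requires that \(\alpha_0\) is singular, that
\(E_{\alpha_0}\cap\lambda\) is cofinal in \(\lambda\), and, by
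comparing tracks, that \(\cf\lambda=\cf\alpha_0\). As \(E_{\alpha_0}\)
has order type \(\cf\alpha_0\), it follows that \(\lambda=\alpha_0\),
and then \(\xi=\eta\). Conversely, if \(\alpha_0\) is singular, then
\(q_{\alpha_0}(\eta)=1\). Thus the only new \(1\) on track \(0\) at
any level of \(d\) is at \((\alpha_0,\eta)\), and \(q\leq p\).
\end{proof}

A \emph{target tree} is a map
\(e:2^{<\kappa}\times\omega\to2^{<\kappa}\) with the following
properties. The length \(\beta_\nu\) of \(e(\sigma,\ell)\) depends
only on \(\nu=|\sigma|\), and \(\beta_0=0\). The string
\(e(\sigma^\frown i,\ell)\) extends \(e(\sigma,\ell)^\frown i\), and
\(e(\cdot,\ell)\) is continuous at limits. Thus digit \(\beta_\nu\) of
\(e(\sigma,\ell)\) is \(\sigma(\nu)\). A \emph{branch} is an
\(h\in2^\kappa\), possibly in an outer model, all of whose proper
initial segments are in \(L\). We put
\(e(h,\ell)=\bigcup_{\nu<\kappa}e(h\res\nu,\ell)\). The rest of this
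section applies to any target tree.

\begin{definition}
A \emph{frame} \(F\) consists of
\begin{enumerate}
\item a set \(I\subseteq L_\kappa\) of \emph{columns}, each with a
successor level \(\mu_i\) as its start, such that at most \(\alpha\)
columns start at or below any level \(\alpha\),
\item a family of disjoint nonempty subsets of \(I\), the
\emph{blocks}, each with an injective labelling
\(i\mapsto\ell_i\in\omega\), and
\item a small poset \(\Ss_F\).
\end{enumerate}
A condition in \(\Qq(F)\) consists of an element of \(\Ss_F\) and
column conditions \(p^i\) starting at \(\mu_i\), fewer than \(\kappa\)
of them nontrivial. We require that for each block there is a
\(\sigma\) with \(t^i\subseteq e(\sigma,\ell_i)\) for all its columns
\(i\). The order is coordinatewise. A frame without blocks is
\emph{free}, and \(F^0\) is the free frame obtained from \(F\) by
forgetting the blocks.
\end{definition}

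We regard conditions as small sets. The poset \(\Qq(F)\) is an upward
closed subset of \(\Qq(F^0)\), and the latter does not depend on
\(e\). With the evident disjoint union of frames,
\(\Qq(F\sqcup F')=\Qq(F)\times\Qq(F')\). The requirement on blocks is
preserved under increasing unions of length less than \(\kappa\),
because an initial segment of \(e(\sigma,\ell)\) displays all digits
of \(\sigma\) on which it depends.

A generic filter yields \emph{targets} \(B^i\in2^\kappa\) and sets
\(U^i_\alpha\subseteq\alpha^+\) for \(\alpha\geq\mu_i\). For each
block it yields a branch \(h\) with \(B^i=e(h,\ell_i)\) on that block.
By density, \(h\) is not in the model over which we force. If one
column is deleted from an infinite block, the restriction of a generic
filter is again generic. Indeed, restriction is a projection on the
dense set of conditions whose target strings on that block are the
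\(e(\sigma,\ell_i)\) for a single \(\sigma\).

\begin{lemma}\label{lem:decoding}
In each column of a generic filter, for levels \(\alpha\geq\mu_i\) and
singular levels \(\lambda>\mu_i\),
\begin{align*}
 \xi\in U_{\alpha^+}&\iff U_\alpha\cap b^\alpha_\xi
     \text{ is bounded in }\alpha^+,\\
 \xi\in U_\lambda&\iff f^\lambda_\xi(\alpha)\in U_\alpha
     \text{ for unboundedly many }\alpha\in E_\lambda .
\end{align*}
\end{lemma}

\begin{proof}
The second line is (C3). If \(p_{\alpha^+}(\xi)=1\), we can add
\(\xi\) to \(R_\alpha\). If \(p_{\alpha^+}(\xi)=0\), then
\(\xi\notin R_\alpha\), so a final segment of \(b^\alpha_\xi\) is
unrestrained. Lemma~\ref{lem:extension} then puts arbitrarily large
elements of \(b^\alpha_\xi\) into \(U_\alpha\).
\end{proof}

\subsection{Upper and lower parts}

Let \(\tau\) be a successor level with \(|\Ss_F|\leq\tau\). Let
\(F^\tau\) be \(F\) with the starts raised to \(\max(\mu_i,\tau)\) and
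with trivial poset. The \emph{upper part} \(p^{\geq\tau}\) of
\(p\in\Qq(F)\) consists of its target strings and its components at
levels \(\geq\tau\). The \emph{lower part} \(p^{<\tau}\) consists of
the remaining components, including the one in \(\Ss_F\).

Conditions (C3) and (C4) concern only final segments. Hence an upper
and a lower part can be glued whenever the domains fit and (C1) and
(C2) hold. With Lemma~\ref{lem:extension}, this shows that
\(p\mapsto p^{\geq\tau}\) is a projection onto \(\Qq(F^\tau)\), and
that the quotient by a generic \(U\) is equivalent to
\[
 \Rr^U=\{p^{<\tau}:p^{\geq\tau}\in U\}.
\]
Call the restraints at the predecessor of \(\tau\) the \emph{top
restraints}. Then \(\Rr^U\) consists of the lower parts that agree
with the targets and whose top restraints lie in the sets
\(U^i_\tau\). If two lower parts are compatible, they have a common
extension whose top restraints are the unions of theirs. So
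compatibility does not depend on the sets \(U^i_\tau\). Lower parts
that differ only in their top restraints are compatible. By
\(\mathsf{GCH}\), \(\Rr^U\) therefore has size at most \(\tau^+\) and
is a union of \(\tau\) linked sets.

\begin{lemma}\label{lem:distributive}
In \(\Qq(F^\tau)\), the intersection of \(\tau\) dense open sets is
dense.
\end{lemma}

\begin{proof}
Let \(p_0\) and \(\langle D_j:j<\tau\rangle\) be given, and let \(z\)
be the tuple of these, \(F^\tau\) and \(\Qq(F^\tau)\). We define a
descending sequence \(\langle p_j:j\leq\tau\rangle\). Let \(p_{j+1}\)
be the \(<_L\)-least \(q\leq p_j\) in \(D_j\) such that
\(|q^i_\alpha|\geq\chi_j(\alpha)\) whenever \(\alpha\) is in the
domain of \(p_j^i\). It exists by Lemma~\ref{lem:extension}. At limits
take coordinatewise unions.

The structure \(L_{\theta_j}\) and \(z\) determine \(j\) and all
\(\chi_{j'}\), \(j'\leq j\). So \(p_{j+1}\) is definable from \(z\)
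and \(\theta_j\), and it belongs to \(H^{j+1}_\alpha\) for every level
\(\alpha\geq\tau\). The at most \(\alpha\) columns starting at or
below \(\alpha\) also belong to this hull. Thus all strings of
\(p_{j+1}\) at level \(\alpha\) are shorter than
\(\chi_{j+1}(\alpha)\).

Let \(j\leq\tau\) be a limit. Since
\(\chi_j(\alpha)=\sup_{j'<j}\chi_{j'}(\alpha)\), every string of the
union \(p_j\) at level \(\alpha\) has length exactly
\(\chi_j(\alpha)\). So (C4) holds by Lemma~\ref{lem:hull}(1).
Conditions (C1)--(C3) and the requirement on blocks pass to the union,
as \(j\leq\tau\leq\alpha\). Hence the construction continues, and
\(p_\tau\in\bigcap_{j<\tau}D_j\).
\end{proof}

A \emph{small name} is a small set
\(\dot x\subseteq\omega\times\Qq(F^0)\). Its value under a filter
\(g\) is the real with support
\(\{m:(m,p)\in\dot x\text{ for some }p\in g\}\).

\begin{corollary}\label{cor:names}
Let \(g\) be \(\Qq(F)\)-generic over \(L\). Then \(\tau^+\) is regular
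in \(L[g]\), and every subset of \(\tau\) in \(L[g]\) belongs to
\(L[\{p^{<\tau}:p\in g\}]\). Moreover, \(\kappa\) is inaccessible in
\(L[g]\), and every real of \(L[g]\) has a small name.
\end{corollary}

\begin{proof}
The upper forcing adds no \(\tau\)-sequences, and \(\Rr^U\) has the
\(\tau^+\)-chain condition. So \(\tau^+\) remains regular and
\(\kappa\) has cofinality greater than \(\tau\). A nice \(\Rr^U\)-name
for a subset of \(\tau\) involves at most \(\tau\) lower parts, so it
is in \(L\), and there are only \(\tau^+\) such names. As \(\tau\) can
be arbitrarily large, \(\kappa\) remains inaccessible. To obtain a
small name, replace each lower part \(w\) in a nice name by some \(p\)
with \(p^{<\tau}=w\) and \(p^{\geq\tau}\in U\). The result is again in
\(L\) by distributivity.
\end{proof}

\subsection{Local forcing}

Let \(F\) be a small frame and \(\dot x\) a small name. Call \(\tau\)
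\emph{large} if \(\tau=\gamma^{++}\) for a level \(\gamma\) with
\(F,\dot x\in L_\gamma\). Then \(\tau\) stays regular after forcing
with \(\Qq(F)\). A \emph{\(\tau\)-cut} is a condition of \(\Qq(F^0)\)
in which every column has \(\tau^+\) as its largest level and has a
target string of length \(\tau^+\). Let \(\theta\) be a sentence with
\(\dot x\) and ordinals below \(\tau\) as parameters. Write
\(q\Vdash_\tau\theta\) if the poset of \(\tau\)-cuts below the
\(\tau\)-cut \(q\) forces \(L_\tau[\dot x]\models\theta\). Here
\(\dot x\) is evaluated by the upward closure of the generic filter.

This relation, the posets \(\Qq(F^0)\) and their orders do not depend
on \(e\). They are computed correctly in \(L_\gamma\) for any limit
cardinal \(\gamma\) with the arguments in \(L_\gamma\). So they are
\(\Delta_2\) over \(L_\kappa\).

\begin{lemma}\label{lem:local}
Let \(g\) be \(\Qq(F)\)-generic over \(L\), let \(x\) be the value of
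\(\dot x\), and let \(\tau\) be large. Then \(L_\tau[x]\models\theta\)
if and only if \(q\Vdash_\tau\theta\) for some \(\tau\)-cut
\(q\in g\).
\end{lemma}

\begin{proof}
Any two \(\tau\)-cuts in \(g\) have a common extension which is a
\(\tau\)-cut. So the backward implication follows from the forward
implication for \(\neg\theta\).

Suppose \(L_\tau[x]\models\theta\). Factor at \(\tau\), and let \(U\)
be the upper generic. Translate \(\dot x\) into an \(\Rr^U\)-name
\(\dot x'\) by keeping the conditions that agree with the targets and
passing to their lower parts. Take \(w\) in the lower generic forcing
\(L_\tau[\dot x']\models\theta\). In \(L[U]\), take an elementary
submodel \(H\) of \(H(\kappa)\) of size \(\tau\) which includes
\(\tau+1\) and contains \(\Rr^U,\dot x',w\). Its transitive collapse
\(\bar H\) is in \(L\) by Lemma~\ref{lem:distributive}. The collapse
fixes \(\dot x'\) and each element of \(\bar\Rr=\Rr^U\cap H\). By the
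chain condition it also fixes each member of the family \(\mathcal W\)
of maximal antichains of \(\Rr^U\) lying in \(H\).

Choose \(p\in g\), reaching beyond \(\tau^+\) in all domains and
target strings, with the following properties. We have
\(p^{<\tau}\leq w\), the strings \(p^i_\tau\) are defined at all top
restraints occurring in \(\bar\Rr\), and \(p^{\geq\tau}\) forces every
\(W\in\mathcal W\) to be predense in \(\Rr^{\dot U}\). Truncate \(p\)
to a \(\tau\)-cut \(q\), dropping the restraints at \(\tau^+\). Then
\(q\in g\).

Let \(q'\leq q\) be a \(\tau\)-cut and \(W\in\mathcal W\). In
\(p^{\geq\tau}\), replace the strings at level \(\tau\) by those of
\(q'\). Only one successor level changes, and its restraints are
obeyed. So we obtain an extension of \(p^{\geq\tau}\), and it forces
the lower part of \(q'\) into \(\Rr^{\dot U}\). This lower part is
therefore compatible with some \(v\in W\). Taking unions of top
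restraints, we find a \(\tau\)-cut below \(q'\) whose lower part
extends \(v\).

Consequently a generic filter on the \(\tau\)-cuts below \(q\) induces
an upward closed subset of \(\bar\Rr\) that contains \(w\) and meets
every \(W\in\mathcal W\). Its elements are pairwise compatible in
\(\Rr^U\), hence in \(\bar\Rr\). It is thus a generic filter over
\(\bar H\), and it gives \(\dot x'\) the value of \(\dot x\). The
forcing theorem for \(\bar H\) yields \(q\Vdash_\tau\theta\).
\end{proof}

\section{The tree and the coding predicate}\label{sec:tree}

Suppose that a real \(r\), in an outer model, codes a hereditarily
countable triple \((\mu,t,X)\), where
\(\mu=\aleph_{\zeta_0+1}<\kappa\), \(t\in2^{\zeta_0}\) and
\(X\subseteq\mu^+\). Put \(X_\mu=X\), and define
\(X_\alpha\subseteq\alpha^+\) for the levels \(\alpha>\mu\) by the two
rules of Lemma~\ref{lem:decoding}. Let \(\dec(r)\in2^\kappa\) be the
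extension of \(t\) with
\[
 \dec(r)(\zeta)=1\iff1\in X_{\aleph_{\zeta+1}}\qquad(\zeta\geq\zeta_0).
\]
For other reals \(r\) let \(\dec(r)\) be constantly \(0\). If \(r\)
codes \((\mu_i,B^i\res\zeta_0,U^i_{\mu_i})\), then \(\dec(r)=B^i\).
The digit \(\dec(r)(\zeta)\) is computed by a fixed formula in
\(L_\tau[r]\) whenever \(\tau>\aleph_{\zeta+\omega}\) is regular in
\(L[r]\).

\begin{lemma}\label{lem:tree}
There is a target tree \(e\) such that the function
\(\nu\mapsto e\res(2^\nu\times\omega)\) is \(\Sigma_{n+1}\) over
\(L_\kappa\) without parameters, and the following hold for every
small frame \(F\) and every \(\Qq(F)\)-generic \(g\) over \(L\).
\begin{enumerate}
\item If \(n\geq2\) and \(D\subseteq\Qq(F^0)\) is \(\Sigma_n\) over
\(L_\kappa\) with parameters, then \(g\) meets \(D\) or contains a
condition with no extension in \(D\).
\item If \(r\in L[g]\) and \(\dec(r)=e(h,\ell)\) for a branch \(h\),
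then \(h\) is the branch of a block of \(F\) that has a column
labelled \(\ell\).
\end{enumerate}
\end{lemma}

\begin{proof}
Use a \(\Delta_2\) list of length \(\kappa\) in which each of the
following \emph{requests} occurs cofinally often: \((F,p,D)\), if
\(n\geq2\), with \(D\) given by an index and a parameter; and
\((F,p,\dot r,\sigma,\ell)\), with \(\dot r\) a small name and
\(\sigma\in2^{<\kappa}\). Here \(F\) is small and \(p\in\Qq(F^0)\).
All choices below are \(<_L\)-least.

At stage \(\nu\), \(e\) is known on \(2^\nu\times\omega\). Put
\(e^-(\sigma'^\frown i,\ell')=e(\sigma',\ell')^\frown i\) for
\(\sigma'\in2^\nu\). Look for pairwise distinct
\(\sigma_J\in2^{\nu+1}\), one for each block \(J\) of \(F\), such that
the target strings of \(p\) satisfy
\(t^i\subseteq e^-(\sigma_J,\ell_i)\) for \(i\in J\). For a request of
the second kind, demand also that \(|\sigma|\leq\nu\), and that
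\(\sigma\not\subseteq\sigma_J\) whenever \(J\) has a column labelled
\(\ell\). If there is no such assignment, let \(e=e^-\) on
\(2^{\nu+1}\times\omega\). Otherwise let \(p'\leq p\) result from
lengthening each of these \(t^i\) to \(e^-(\sigma_J,\ell_i)\).

For a request of the first kind, let \(q\) be an extension of \(p'\)
in \(D\) if there is one, and \(q=p'\) otherwise. For \(i\in J\), let
\(e(\sigma_J,\ell_i)\) extend the target string of \(q^i\). There is
no conflict, as the pairs \((\sigma_J,\ell_i)\) are distinct. Pad
these and all other strings \(e^-(\sigma',\ell')\) with zeros to a
common length. Then \(q\in\Qq(F)\).

For a request of the second kind, let \(\zeta=\beta_\nu+1\), and let
\(\tau\) be large for \(F,\dot r\), with
\(p',\aleph_{\zeta+\omega}\in L_\tau\). Pad the target strings of
\(p'\) with zeros to length \(\tau^+\). Extend the result to a
\(\tau\)-cut \(q\) that decides, in the sense of \(\Vdash_\tau\),
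whether \(\dec(\dot r)(\zeta)=1\). Obtain \(e(\sigma',\ell')\) by
padding \(e^-(\sigma',\ell')\) with zeros to length \(\tau^+\), with
one exception: if \(\sigma'\supseteq\sigma\) and \(\ell'=\ell\), digit
\(\zeta\) is the opposite of the decided value. The exception affects
no column of \(F\), so \(q\in\Qq(F)\). By Lemma~\ref{lem:local}, \(q\)
forces \(\dec(\dot r)\neq e(h,\ell)\) for every branch
\(h\supseteq\sigma\).

Each step uses only \(\Delta_2\) operations and, for \(n\geq2\),
\(\Sigma_n\) truth in \(L_\kappa\). The recursion therefore defines a
\(\Sigma_{n+1}\) function.

Given \(p\in\Qq(F)\), a request \((F,p,D)\) has an assignment at all
sufficiently late stages at which it occurs. So (1) follows by
density.

Suppose (2) fails for \(r,h,\ell\). Then \(h\in L[g]\). Since
\(\kappa\) is regular there, some proper initial segment \(\sigma\) of
\(h\) is incompatible with the branch of every block having a column
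labelled \(\ell\). Choose a small name \(\dot r\) for \(r\), and
\(p_0\in g\) deciding the branches of all blocks up to \(|\sigma|\).
For every \(p\leq p_0\) in \(\Qq(F)\), the request
\((F,p,\dot r,\sigma,\ell)\) has an assignment at some stage. So the
conditions \(q\) constructed above are dense below \(p_0\). One of
them is in \(g\), a contradiction.
\end{proof}

Fix this \(e\) from now on. For a real \(u\) put
\([u]=\{2k+u(k):k<\omega\}\). Let \(\Psi(r,u)\) say that for some
branch \(h\),
\[
 \dec((r)_k)=e(h,2k+u(k))\quad\text{for all }k<\omega,
\]
and let \(\Phi(u)\) be \(\exists r\,\Psi(r,u)\).

\begin{lemma}\label{lem:complexity}
In any outer model of \(L\) in which \(\omega_1=\kappa\), the
predicate \(\Phi\) is lightface \(\Sigma^1_{n+3}\).
\end{lemma}

\begin{proof}
Since \(e(\sigma,\ell)\) determines \(\sigma\), \(\Psi(r,u)\) is
equivalent to the following statement. For all \(\nu,T,\gamma\), if
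\(T=e\res(2^\nu\times\omega)^L\) and \(\gamma\) is a limit cardinal of
\(L\) such that \(L_\gamma\) contains \(\aleph_{\beta_\nu}\) and the
ranks of the triples coded by the \((r)_k\), then for some
\(\sigma\) occurring in \(T\),
\[
 \dec((r)_k)\res\beta_\nu=T(\sigma,2k+u(k))\quad\text{for all }k.
\]
Over the hereditarily countable sets, the hypothesis is
\(\Sigma_{n+1}\), and the conclusion is \(\Delta_1\) in
\(r,u,T,L_\gamma\). So \(\Psi\) is \(\Pi_{n+1}\) over that structure,
that is, \(\Pi^1_{n+2}\).
\end{proof}

\section{An absolute truth predicate}\label{sec:truth}

From now on we work in a \(\Col(\omega,\kappa^+)\)-generic extension
\(\Omega\) of \(L\). Call \(N\) \emph{tame} if \(N=L[X]\) for some
\(X\subseteq\kappa\) in \(\Omega\), and \(\kappa^+\) is a cardinal in
\(N\). Generic filters over a tame model for posets of size at most
\(\kappa\) exist in \(\Omega\), and they give tame models again. All
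proper inner models used below are tame. We use the following standard
facts; see \cite[Chapters~13, 15 and~26]{jech}.
\begin{itemize}
\item[(H)] \(\Omega\) is a \(\Col(\omega,\kappa^+)\)-generic extension
of every tame \(N\). By homogeneity, statements of \(\Omega\) about
members of \(N\) are uniformly expressible in \(N\), and sets of
ordinals definable in \(\Omega\) from members of \(N\) belong to
\(N\).
\item[(I)] If \(N\subseteq N'\) and \(g\) is generic over \(N'\) for a
poset in \(N\), then every set of ordinals in \(N'\cap N[g]\) is in
\(N\).
\item[(J)] If \(N\subseteq N[X]\subseteq N[g]\), with \(X\) a set of
ordinals and \(g\) generic for \(\mathbb P\), then \(N[X]\) is a
generic extension of \(N\), and \(N[g]\) is a generic extension of
\(N[X]\) by a poset of size at most \(|\mathbb P|\). Also,
\(\mathbb P\times\Col(\omega,\gamma)\) is equivalent to
\(\Col(\omega,\gamma)\) if \(|\mathbb P|\leq|\gamma|\).
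\item[(K)] If \(X\subseteq\kappa\) and \(\kappa\) is regular in
\(L[X]\), then every real of \(L[X]\) is in \(L[X\cap\gamma]\) for
some \(\gamma<\kappa\).
\end{itemize}

\subsection{Reachable reals}

\begin{definition}
For reals \(a,b\), write \(a\ext b\) if \(a\in L[b]\) and
\(b\in L[a][g]\), where \(F\) is a small frame and \(g\) is
\(\Qq(F)\)-generic over \(L[a]\). We then say that \(a\ext b\)
\emph{via} \(F\), or via \(g\). The real \(a\) is \emph{reachable} if
\(0\ext a\). A \emph{property over \(a\)} is a property defined in
\(\Omega\) with parameters from \(L[a]\).
\end{definition}

The poset \(\Qq(F)\) is always the one computed in \(L\). Note that
\(b\) may be any real of \(L[a][g]\) with \(a\in L[b]\); it need not
recover \(g\). This freedom is used in Lemma~\ref{lem:solovay}. By
Corollary~\ref{cor:names}, \(\kappa\) is inaccessible in \(L[a]\) for
reachable \(a\).

\begin{lemma}\label{lem:amalgam}
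Let \(a\) be reachable and \(a\ext b\) via \(F\).
\begin{enumerate}
\item If \(g'\) is generic over \(L[b]\) for a small frame, there is
\(g\subseteq\Qq(F)\) such that \(b\in L[a][g]\) and \(g\times g'\) is
generic over \(L[a]\). Hence \(b\) is reachable, and \(\ext\) is
transitive on reachable reals.
\item If \(b\) has a property \(P\) over \(a\), there is
\(p\in\Qq(F)\) such that for every generic \(g\ni p\) over \(L[a]\),
some \(b'\txe a\) in \(L[a][g]\) has \(P\).
\item If \(a\ext b_i\) via \(g_i\) for \(i<2\), and \(g_0\times g_1\)
is generic over \(L[a]\), then \(b_i\ext b_0\oplus b_1\). Moreover,
every set of ordinals in \(L[a][g_i]\cap L[b_0\oplus b_1]\) is in
\(L[b_i]\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (J), some condition in a poset of \(L[b]\) of size at most
\(\kappa\) forces that there is a \(\Qq(F)\)-generic \(g\) over
\(L[a]\) with \(b\in L[a][g]\). Take a filter \(k\) through this
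condition which is generic over \(L[b][g']\), and take such a \(g\) in
\(L[b][k]\). Then \(g'\) is generic over \(L[b][k]\supseteq L[a][g]\).

(2) Use (H) and the forcing theorem.

(3) The filter \(g_{1-i}\) is generic over
\(L[a][g_i]\supseteq L[b_i]\), and
\(b_0\oplus b_1\in L[b_i][g_{1-i}]\). Apply (I).
\end{proof}

Thus, if \(a\ext b\) via \(g\) and some \(c\txe a\) has a property
over \(a\), we can choose such a \(c\) via a filter generic over
\(L[a][g]\). Then \(b\oplus c\) lies above both \(b\) and \(c\). We
call this \emph{amalgamation}.

\begin{lemma}\label{lem:solovay}
Let \(a\) be reachable and \(a\ext b\). Suppose that \(x\in L[b]\) is
a real and \(L[a][x]\) is a generic extension of \(L[a]\) by a poset
of size less than \(\kappa\). Then \(a\oplus x\ext b\).
\end{lemma}

\begin{proof}
Let \(0\ext a\) via \(F_0\), and \(a\ext b\) via
\(g\subseteq\Qq(F)\). Choose a successor level \(\tau\) with
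\(F_0,F\in L_\tau\) which exceeds the size of the given poset. Let
\(U\subseteq\Qq(F^\tau)\) be the upper part of \(g\).

We claim that \(U\) adds no subsets of \(\tau\) to \(L[a]\). By
Lemma~\ref{lem:amalgam}(1) there is \(g_0\subseteq\Qq(F_0)\) with
\(a\in L[g_0]\) and \(g_0\times U\) generic over \(L\). The lower
parts of \(F_0\sqcup F^\tau\) involve only \(F_0\). So by
Corollary~\ref{cor:names} every subset of \(\tau\) in \(L[a][U]\) is
in \(L[g_0]\), and by (I) it is in \(L[a]\).

The generic filter that gives \(L[a][x]\) is therefore generic over
\(L[a][U]\). By the product lemma, \(U\) is generic over \(L[a][x]\).
Now \(L[a][g]\) is an \(\Rr^U\)-generic extension of \(L[a][U]\)
containing \(x\). By (J) it is contained in a
\(\Col(\omega,\tau^+)\)-generic extension of \(L[a][x][U]\). Hence
\(a\oplus x\ext b\) via \(F^\tau\), equipped with the poset
\(\Col(\omega,\tau^+)\).
\end{proof}

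\subsection{Truth in the limit}

Let \(a\) be reachable and \(x\in L[a]\) a real, possibly coding a
tuple. We define \(a\models^*\varphi(x)\) for projective formulas up
to level \(n+2\). For \(\Sigma^1_2\) and \(\Pi^1_2\) formulas it means
that \(\varphi(x)\) is true. For \(\psi\in\Pi^1_k\), \(k\geq2\), put
\[
 a\models^*\exists y\,\psi(x,y)\iff
 \exists b\txe a\ \exists y\in L[b]\ \bigl(b\models^*\psi(x,y)\bigr).
\]
A \(\Pi^1_{k+1}\) formula is the negation of a \(\Sigma^1_{k+1}\)
formula \(\varphi\), and \(a\models^*\neg\varphi\) means
\(a\not\models^*\varphi\).

\begin{lemma}\label{lem:invariance}
If \(a\ext b\) are reachable and \(x\in L[a]\), then
\(a\models^*\varphi(x)\) if and only if \(b\models^*\varphi(x)\).
\end{lemma}

\begin{proof}
By induction on the level. Only \(\varphi=\exists y\,\psi\) needs an
argument. A witness above \(b\) is a witness above \(a\), by
transitivity. Given a witness \(c,y\) above \(a\), we may assume by
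amalgamation that \(b,c\ext b\oplus c\). Then
\(b\oplus c\models^*\psi(x,y)\) by the induction hypothesis.
\end{proof}

The next lemma says that blocks are not needed to witness
\(\Sigma^1_{n+2}\) statements.

\begin{lemma}\label{lem:free}
Let \(\psi\in\Pi^1_k\) with \(2\leq k\leq n+1\). If
\(a\models^*\exists y\,\psi(x,y)\), then there are \(b\txe a\) via a
free frame and \(y\in L[b]\) with \(b\models^*\psi(x,y)\).
\end{lemma}

\begin{proof}
Consider relations \(S(F^0,p,\dot a,\dot x)\) between a free small
frame, a condition and two small names, which are preserved when \(p\)
is strengthened in \(\Qq(F^0)\). Say that \(S\) \emph{represents}
\(\varphi\) if the following holds. Whenever \(F\) is a small frame,
\(g\) is \(\Qq(F)\)-generic over \(L\), and the values of the names
satisfy \(x\in L[a]\),
\[
 a\models^*\varphi(x)\iff\exists p\in g\ S(F^0,p,\dot a,\dot x).
\]
We construct representing relations by induction and compute their
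complexity over \(L_\kappa\).

\emph{The base case.}
For \(\varphi\in\Sigma^1_2\cup\Pi^1_2\), let \(S\) say that, for some
large \(\tau\), \(p\) extends a \(\tau\)-cut \(q\) with
\(q\Vdash_\tau\varphi(\dot x)\). This is \(\Sigma_2\) and does not
involve \(\dot a\). It represents \(\varphi\) by Lemma~\ref{lem:local}
and Shoenfield absoluteness, since \(L_\tau[x]\) contains all reals of
\(L[x]\).

\emph{The existential step.}
Let \(\psi\in\Pi^1_k\), \(2\leq k\leq n+1\), be represented by a
relation \(P\) which is \(\Sigma_2\) if \(k=2\) and \(\Pi_{k-1}\)
otherwise. Let \(S(F^0,p,\dot a,\dot x)\) say that there are a free
small frame \(F'\), a condition \(p'\in\Qq(F')\), a small name
\(\dot z\) for \(F'\) and small names \(\dot b,\dot y\) for
\(F^0\sqcup F'\), such that \((p,p')\) satisfies both \(P\) for
\(\dot b,\langle\dot x,\dot y\rangle\) and the relation representing
the \(\Sigma^1_2\) statement
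\begin{equation}\label{eq:between}
 \dot a,\dot y\in L[\dot b]\ \land\ \dot b\in L[\dot a,\dot z].
\end{equation}
This relation is \(\Sigma_k\).

Suppose some \(p\in g\) satisfies \(S\). Take a \(\Qq(F')\)-generic
\(g'\ni p'\) over \(L[g]\), and evaluate the names by \(g\times g'\).
By \eqref{eq:between}, \(a\ext b\) via the free frame \(F'\). By the
induction hypothesis, \(b\models^*\psi(x,y)\).

Conversely, suppose \(a\models^*\exists y\,\psi(x,y)\), with witnesses
\(b,y\) via some \(g'\subseteq\Qq(F')\). Here \(F'\) may have blocks.
By Lemma~\ref{lem:amalgam}(2) we may take \(g'\) generic over
\(L[g]\). By (K), after adding a collapse to the poset of \(F'\), we
may assume that \(b\in L[a,z]\) for a real \(z\in L[g']\). Choose
small names for \(z,b,y\). The induction hypothesis for the frame
\(F\sqcup F'\) gives \((p,p')\in g\times g'\) satisfying both
relations. Since \(p'\in\Qq((F')^0)\), the free frame \((F')^0\)
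witnesses \(S\) for \(p\).

So \(S\) represents \(\exists y\,\psi\). Every reachable \(a\) lies in
some \(L[g]\), so the last two paragraphs also prove the lemma for
\(\psi\).

\emph{The negation step.}
Let \(2\leq k\leq n\), and let the \(\Sigma_k\) relation \(S\)
represent \(\varphi\in\Sigma^1_{k+1}\). Let \(P\) say that no
extension of \(p\) in \(\Qq(F^0)\) satisfies \(S\). This is \(\Pi_k\).
A filter cannot contain both a condition satisfying \(S\) and one
satisfying \(P\). By Lemma~\ref{lem:tree}(1), \(g\) contains one of
the two. Hence \(P\) represents \(\neg\varphi\).
\end{proof}

\subsection{Exactness of the coding}

For reachable \(a\) and a branch \(h\in L[a]\), let \(\Lab_a(h)\) be
the set of \(\ell\) such that, for some \(c\txe a\), some real
\(r\in L[c]\) has \(\dec(r)=e(h,\ell)\). By transitivity and
amalgamation, \(\Lab_a(h)=\Lab_b(h)\) whenever \(a\ext b\). Put
\[
 C(a)=\{\Lab_a(h):h\in L[a]\text{ a branch}\}\setminus\{\varnothing\}.
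\]
Then \(C(a)\subseteq L[a]\) by (H), and \(a\ext b\) implies
\(C(a)\subseteq C(b)\). By Lemma~\ref{lem:tree}(2),
\(C(0)=\varnothing\).

\begin{lemma}\label{lem:exact}
Let \(a\) be reachable.
\begin{enumerate}
\item Suppose \(a\ext b\) via \(g\subseteq\Qq(F)\),
\(h\in L[b]\setminus L[a]\) and \(\ell\in\Lab_b(h)\). Then \(h\) is
the branch of a block of \(F\) with a column labelled \(\ell\). In
particular, \(C(b)=C(a)\) if \(F\) is free.
\item For \(b_0,b_1\) as in Lemma~\ref{lem:amalgam}(3),
\(C(b_0\oplus b_1)=C(b_0)\cup C(b_1)\).
\item For each real \(u\in L[a]\) there is \(b\txe a\) such that
\(C(b)=C(a)\cup\{[u]\}\) and \(\Psi(r,u)\) holds for some
\(r\in L[b]\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:amalgam}(1), choose \(g_0\) for a small frame
with \(a\in L[g_0]\) and \(g_0\times g\) generic over \(L\). By
Lemma~\ref{lem:amalgam}(2), choose \(g'\) generic over \(L[g_0][g]\)
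for a small frame such that \(\dec(r)=e(h,\ell)\) for some
\(r\in L[b][g']\). By Lemma~\ref{lem:tree}(2), \(h\) is the branch of
a block with a column labelled \(\ell\) in one of the three frames. It
is not added by \(g'\), since \(h\in L[g_0][g]\). It is not added by
\(g_0\), since then \(h\in L[a]\) by (I).

(2) Let \(h\in L[b_0\oplus b_1]\) have a nonempty set of labels. By
(1), \(h\in L[a][g_i]\) for some \(i\). By Lemma~\ref{lem:amalgam}(3),
\(h\in L[b_i]\).

(3) Let \(F\) consist of one block with a column for each label, all
starting at \(\aleph_1\), and the poset \(\Col(\omega,\aleph_2)\).
Take \(g\) generic over \(L[a]\), and let \(h\) be the branch of the
block. Using the collapse, form the real \(r\) such that \((r)_k\)
codes \((\aleph_1,\varnothing,U^i_{\aleph_1})\), where \(i\) is the
column labelled \(2k+u(k)\). Put \(b=a\oplus r\). Then \(\Psi(r,u)\)
holds, \(h\in L[b]\setminus L[a]\), and \([u]\subseteq\Lab_b(h)\). If
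\(\ell\notin[u]\), then \(a\ext b\) also via the frame with column
\(\ell\) deleted, so \(\ell\notin\Lab_b(h)\) by (1). By (1) again, no
other new branch has a label.
\end{proof}

\section{Allowable extensions}\label{sec:allowable}

A \emph{state} is a pair \(s=(a,\varrho)\), where \(a\) is reachable
and \(\varrho\in L[a]\) is a finite-to-one function from the reals of
\(L[a]\) to \(\kappa\). We call its values \emph{ranks}. They are
bounded in \(\kappa\). Let \(\prec_s\) order these reals by rank, and
lexicographically within a rank. It is a wellorder. Write
\((a,\varrho)\leq(b,\varrho')\) if \(a\ext b\) and
\(\varrho\subseteq\varrho'\). The second state \emph{end-extends} the
first if in addition all new reals have ranks above all old ranks. For
each \(b\txe a\) there is an end-extension of the form
\((b,\varrho')\).

The state \((a,\varrho)\) \emph{verifies} a sentence
\(\exists y\,\psi(x,y)\), where \(x\in L[a]\) and \(\psi\in\Pi^1_k\)
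with \(2\leq k\leq n+2\), if \(a\models^*\psi(x,y)\) for some
\(y\in L[a]\). By Lemma~\ref{lem:invariance}, all larger states then
verify it too.

A \emph{history} is a sequence \(\langle s_\eta:\eta\leq\xi\rangle\)
of states \(s_\eta=(a_\eta,\varrho_\eta)\), with \(\xi<\kappa\), each
of which end-extends the earlier ones. Some \(\eta<\xi\) are
\emph{marked} with a pair \(\theta^\eta_0(x),\theta^\eta_1(x)\) of
\(\Sigma^1_{n+3}\) formulas with parameters in \(L[a_\eta]\). We
require that \(a_{\eta+1}\notin L[a_\eta]\) for marked \(\eta\), and
that for every \(\eta\) the history up to \(s_\eta\), with the marks
below \(\eta\), belongs to \(L[a_\eta]\).

Given a history, we define the class \(\Kc_\xi\) of
\emph{\(\xi\)-allowable} states by recursion. Write
\(\Poss_\eta(s,\theta)\) if some \(s'\geq s\) in \(\Kc_\eta\) verifies
\(\theta\). A real \(u\in L[a]\) is \emph{\(\xi\)-permitted} at
\(s=(a,\varrho)\) if it obeys two rules.
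\begin{enumerate}
\item If \(u=\langle0,x,y\rangle\), then \(x\prec_sy\).
\item If \(u=\langle1,a_{\eta+1},x,i\rangle\), with \(\eta<\xi\)
marked and \(i<2\), then \(i=1\) if and only if
\(\Poss_\eta(s,\theta^\eta_1(x))\).
\end{enumerate}
We put \(s\in\Kc_\xi\) if \(s\) end-extends \(s_\xi\) and every member
of \(C(a)\) is \([u]\) for a real \(u\) that is \(\xi\)-permitted at
\(s\). The classes decrease with \(\xi\), and membership in
\(\Kc_\xi\) is a property over \(a_\xi\).

\begin{lemma}\label{lem:allowable}
\leavevmode
\begin{enumerate}
\item Suppose that \(s'=(a',\varrho')\) end-extends \(s_\xi\), and
that every member of \(C(a')\) is \([u]\) for a real \(u\) that is
\(\xi\)-permitted at some \(s\leq s'\) in \(\Kc_\xi\). Then
\(s'\in\Kc_\xi\).
\item If \(s\leq s'\) are in \(\Kc_\xi\) and \(\theta\) has its
parameters in the model of \(s\), then \(\Poss_\xi(s,\theta)\) if and
only if \(\Poss_\xi(s',\theta)\).
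\end{enumerate}
\end{lemma}

\begin{proof}
We prove both clauses by induction on \(\xi\).

(1) Rule~1 passes from \(s\) to \(s'\), since \(\prec_{s'}\) extends
\(\prec_s\). For \(\eta<\xi\), clause (1) at \(\eta\) gives
\(s'\in\Kc_\eta\). Clause (2) at \(\eta\) then shows that rule~2 for
\(\eta\) prescribes the same digit at \(s\) and at \(s'\).

(2) The backward implication follows by transitivity. For the forward
implication, let \(s=(a,\varrho)\) and \(s'=(b_0,\varrho^0)\), and let
\((b_1,\varrho^1)\geq s\) in \(\Kc_\xi\) verify \(\theta\). That
\(b_1\) carries such a state is a property over \(a\). So we may
assume that \(b_0,b_1\) are as in Lemma~\ref{lem:amalgam}(3). By (I),
the reals common to \(L[b_0]\) and \(L[b_1]\) are those of \(L[a]\).
Hence \(\varrho^0\cup\varrho^1\) is a finite-to-one function. Extend
it to the reals of \(L[b_0\oplus b_1]\) by distinct larger ranks. The
resulting state lies above both given ones, end-extends \(s_\xi\) and
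verifies \(\theta\). It is in \(\Kc_\xi\) by
Lemma~\ref{lem:exact}(2) and clause (1).
\end{proof}

\section{The final construction}\label{sec:iteration}

\paragraph{The product.}
In \(L\), choose increasing successor levels
\(\langle\tau_\zeta:\zeta<\kappa\rangle\) and disjoint frames
\(F_\zeta\) as follows. Each \(F_\zeta\) is a copy of
\(F^{\tau_\zeta}\) for some frame \(F\in L_{\tau_\zeta}\), equipped
with the poset \(\Col(\omega,\tau_\zeta^+)\). Every small frame is
used as \(F\) cofinally often. The columns and blocks of all the
\(F_\zeta\) form a frame \(F_\infty\) with trivial poset. Let
\(G\in\Omega\) be generic over \(L\) for
\[
 \Qq(F_\infty)\times
 \prod_{\zeta<\kappa}^{\mathrm{fs}}\Col(\omega,\tau_\zeta^+).
\]
The first factor keeps \(\kappa\) inaccessible by
Corollary~\ref{cor:names}. The second is then \(\kappa\)-c.c., so
\(\kappa\) is regular in \(L[G]\).

Write \(G_\zeta\) for the part of \(G\) on \(F_\zeta\), and
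\(G_{[\alpha,\beta)}\) for the part on an interval of indices. For
\(\alpha\leq\beta<\kappa\), the filter \(G_{[\alpha,\beta)}\) is
generic over \(L[G_{[0,\alpha)}]\) for a small frame.

\begin{lemma}\label{lem:realize}
Let \(a\in L[G_{[0,\alpha)}]\) with \(\alpha<\kappa\). If some
\(b\txe a\) has a property \(P\) over \(a\), then for some
\(\zeta\geq\alpha\) there is such a \(b\) in \(L[a][G_\zeta]\).
\end{lemma}

\begin{proof}
Take \(F\) and \(p\) from Lemma~\ref{lem:amalgam}(2). Conditions in
the product have bounded support. So by density there is
\(\zeta\geq\alpha\) such that, with \(\tau=\tau_\zeta\), the frame
\(F_\zeta\) is a copy of \(F^\tau\), \(p\in L_\tau\), and the targets
of \(G_\zeta\) extend the target strings of \(p\). Let
\(U\subseteq\Qq(F^\tau)\) be the filter given by \(G_\zeta\). Then
\(p^{\geq\tau}\in U\). By (J), the collapse in \(G_\zeta\) adds an
\(\Rr^U\)-generic filter over \(L[a][U]\) containing \(p^{<\tau}\). So
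\(L[a][G_\zeta]\) contains a \(\Qq(F)\)-generic filter over \(L[a]\)
through \(p\).
\end{proof}

\paragraph{Bookkeeping.}
We construct a history of length \(\kappa\) and increasing ordinals
\(\alpha_\xi<\kappa\) such that
\[
 s_\xi\in\Kc_\xi,\qquad a_\xi\in L[G_{[0,\alpha_\xi)}].
\]
Start with \(\alpha_0=0\), \(a_0=0\) and the ranks given by \(<_L\). A
\emph{task} is a \(\Sigma^1_k\) sentence with \(3\leq k\leq n+2\), a
real, or a pair of \(\Sigma^1_{n+3}\) formulas. The reals in a task
are specified by addresses \((\eta,\nu)\), meaning the \(\nu\)-th real
of \(L[a_\eta]\). Fix in \(L\) a list of length \(\kappa\) in which
every task appears cofinally often.

\paragraph{Successor steps.}
The task at \(\xi\) determines which states \(s'=(a',\varrho')\) in
\(\Kc_\xi\) are \emph{suitable}.
\begin{enumerate}
\item Let the task be a sentence \(\varphi\) with
\(a_\xi\models^*\varphi\). Then \(s'\) is suitable if it verifies
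\(\varphi\). Such a state exists by Lemmas~\ref{lem:free},
\ref{lem:exact}(1) and~\ref{lem:allowable}(1).
\item Let the task be a real \(u\) that is \(\xi\)-permitted at
\(s_\xi\). Then \(s'\) is suitable if \(\Psi(r,u)\) holds for some
\(r\in L[a']\). Such a state exists by Lemmas~\ref{lem:exact}(3)
and~\ref{lem:allowable}(1).
\item Let the task be a pair \(\theta_0,\theta_1\). If some state in
\(\Kc_\xi\) verifies both \(\theta_0(x)\) and \(\theta_1(x)\) for some
\(x\), these states are the suitable ones. Otherwise mark \(\xi\) with
the pair, and call \(s'\) suitable if \(a'\notin L[a_\xi]\) and
\(C(a')=C(a_\xi)\). Adding a Cohen real gives such a state.
\end{enumerate}
In all other cases, including that of an undefined address, every
state in \(\Kc_\xi\) is suitable.

By Lemma~\ref{lem:realize} there is a least \(\zeta\geq\alpha_\xi\)
such that \(L[a_\xi,G_\zeta]\) contains a suitable state. Let
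\(s_{\xi+1}\) be the first one in the canonical wellorder of this
model, and put \(\alpha_{\xi+1}=\zeta+1\). If \(\xi\) is marked, then
\(C(a_{\xi+1})\subseteq L[a_\xi]\), so the new rule applies to none of
its members. Hence \(s_{\xi+1}\in\Kc_{\xi+1}\) in all cases.

\paragraph{Limit steps.}
Let \(\lambda<\kappa\) be a limit and
\(\alpha=\sup_{\xi<\lambda}\alpha_\xi\). Let \(X\) be a canonical set
of ordinals coding the history below \(\lambda\). By (H) the
construction so far belongs to \(L[G]\). So \(\alpha<\kappa\), and
\(X\) is bounded in \(\kappa\). Take the least \(\zeta\geq\alpha\)
with \(X\subseteq\tau_\zeta\), and let \(c\) be the collapsing map in
\(G_\zeta\). Let \(a_\lambda\) be the canonical real coding \(c\) and
\(c^{-1}[X]\), so that \(L[a_\lambda]=L[X][c]\). Put
\(\alpha_\lambda=\zeta+1\). The function
\(\bigcup_{\xi<\lambda}\varrho_\xi\) is finite-to-one, because the
states end-extend one another. Extend it canonically to
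\(\varrho_\lambda\) by distinct larger ranks.

For \(\xi<\lambda\), the set \(X\) is definable in \(\Omega\) from
ordinals, the history up to \(s_\xi\), and
\(G_{[\alpha_\xi,\alpha)}\). By (H),
\begin{equation}\label{eq:tail}
 a_\lambda\in L[a_\xi][G_{[\alpha_\xi,\alpha_\lambda)}].
\end{equation}
So \(a_\xi\ext a_\lambda\), and \(s_\lambda\) end-extends \(s_\xi\).

Suppose that \(h\in L[a_\lambda]\) has a nonempty set of labels. We
have \(a_\lambda\in L[G_{[0,\alpha)}][c]\). By
Lemma~\ref{lem:exact}(1) with \(a=0\), it follows that
\(h\in L[G_{[0,\alpha_\xi)}]\) for some \(\xi<\lambda\). By
\eqref{eq:tail} and (I), \(h\in L[a_\xi]\). Therefore
\[
 C(a_\lambda)=\bigcup_{\xi<\lambda}C(a_\xi).
\]
Lemma~\ref{lem:allowable}(1) gives \(s_\lambda\in\Kc_\xi\) for all
\(\xi<\lambda\), and hence \(s_\lambda\in\Kc_\lambda\).

\paragraph{The model.}
Put \(V^*=L[\langle a_\xi:\xi<\kappa\rangle]\). By (H),
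\(V^*\subseteq L[G]\). So \(\kappa\) is regular in \(V^*\), and
\(V^*\) is a set-generic extension of \(L\) by (J). The limit steps
collapse every cardinal below \(\kappa\), so
\(\omega_1^{V^*}=\kappa\). By (K), every real of \(V^*\) belongs to
some \(L[a_\xi]\). Since \(\kappa\) is inaccessible in each of these
models, \(V^*\models\CH\).

\section{Verification}\label{sec:verification}

\begin{proposition}\label{prop:truth}
Let \(\varphi\) be \(\Sigma^1_k\) or \(\Pi^1_k\) with
\(2\leq k\leq n+2\), and let \(x\in L[a_\xi]\). Then
\(V^*\models\varphi(x)\) if and only if \(a_\xi\models^*\varphi(x)\).
Consequently a \(\Sigma^1_{n+3}\) sentence holds in \(V^*\) if and
only if some \(s_\xi\) verifies it.
\end{proposition}

\begin{proof}
For \(k=2\) this is Shoenfield absoluteness. Let
\(\varphi=\exists y\,\psi\), and assume the assertion for \(\psi\). A
witness \(y\) in \(V^*\) lies in some \(L[a_\eta]\) with
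\(\eta\geq\xi\). Then \(a_\eta\models^*\psi(x,y)\), so
\(a_\xi\models^*\varphi(x)\). Conversely, if
\(a_\xi\models^*\varphi(x)\), then by Lemma~\ref{lem:invariance} the
same holds at a later stage \(\eta\) whose task is \(\varphi(x)\). So
\(s_{\eta+1}\) verifies \(\varphi(x)\), and the induction hypothesis
gives \(V^*\models\varphi(x)\). Negation is immediate.
\end{proof}

\begin{proposition}\label{prop:reg}
In \(V^*\), every \(\Sb^1_{n+2}\) set is Lebesgue measurable and has
the Baire and Ramsey properties.
\end{proposition}

\begin{proof}
Let \(A=\{x:\varphi(x,p)\}\), with \(p\in L[a]\) and \(a=a_\xi\).
Suppose \(x\in V^*\) is a random, Cohen or Mathias real over \(L[a]\).
Choose \(\eta\geq\xi\) with \(x\in L[a_\eta]\). By
Lemma~\ref{lem:solovay}, \(a\oplus x\ext a_\eta\). So
Proposition~\ref{prop:truth}, Lemma~\ref{lem:invariance} and (H) give
\[
 x\in A\iff a_\eta\models^*\varphi(x,p)
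 \iff a\oplus x\models^*\varphi(x,p)
 \iff L[a][x]\models\varphi^*(a,x,p),
\]
where \(\varphi^*\) is a fixed formula with ordinal parameters.

In \(L[a]\), take a Borel set representing the Boolean value of
\(\varphi^*(a,\dot x,p)\) in the random algebra. It agrees with \(A\)
on the random reals over \(L[a]\). These have measure one in \(V^*\),
where the reals of \(L[a]\) are countable. The same argument with
Cohen reals gives the Baire property.

For the Ramsey property, use a pure Mathias condition deciding
\(\varphi^*(a,\dot x,p)\), and take a Mathias real \(x\in V^*\) over
\(L[a]\) below it. Every infinite subset of \(x\) is again such a real
\cite{mathias}. So \(x\) is homogeneous for \(A\).
\end{proof}

\begin{lemma}\label{lem:final}
For a real \(u\in V^*\), we have \(V^*\models\Phi(u)\) if and only if
\(u\) is \(\xi\)-permitted at \(s_\xi\) for all large \(\xi\).
\end{lemma}

\begin{proof}
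Suppose \(\Psi(r,u)\) holds with \(r,u\in L[a_\xi]\), and let
\(h\in L[a_\xi]\) be the corresponding branch. Then
\([u]\subseteq\Lab_{a_\xi}(h)\). As \(s_\xi\in\Kc_\xi\), the right
side is \([u']\) for a \(\xi\)-permitted \(u'\), and necessarily
\(u'=u\). The converse holds because \(u\) is the task at cofinally
many stages.
\end{proof}

\begin{proposition}\label{prop:wo}
In \(V^*\) the reals have a lightface \(\Delta^1_{n+3}\) wellorder.
\end{proposition}

\begin{proof}
The orders \(\prec_{s_\xi}\) end-extend one another, so their union
\(\prec\) wellorders the reals of \(V^*\). By Lemma~\ref{lem:final}
and rule~1,
\[
 x\prec y\iff\Phi(\langle0,x,y\rangle)
 \iff x\neq y\land\neg\Phi(\langle0,y,x\rangle).
\]
Now apply Lemma~\ref{lem:complexity}.
\end{proof}

\begin{proposition}\label{prop:sep}
In \(V^*\), \(\Sb^1_{n+3}\)-separation holds.
\end{proposition}

\begin{proof}
Let \(\theta_0,\theta_1\) define disjoint \(\Sb^1_{n+3}\) sets
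\(A_0,A_1\). Let \(\xi\) be a stage at which this pair is the task and
its addresses are defined. No state in \(\Kc_\xi\) verifies both
\(\theta_0(x)\) and \(\theta_1(x)\) for any \(x\). Otherwise
\(s_{\xi+1}\) would do so, and the sets would meet by
Proposition~\ref{prop:truth}. So \(\xi\) is marked with this pair.

For \(\eta>\xi\) and \(x\in L[a_\eta]\), put \(i(x)=1\) if
\(\Poss_\xi(s_\eta,\theta_1(x))\), and \(i(x)=0\) otherwise. By
Lemma~\ref{lem:allowable}(2), \(i(x)\) does not depend on \(\eta\).
Distinct marked stages \(\xi\) have distinct reals \(a_{\xi+1}\), so
Lemma~\ref{lem:final} and rule~2 give
\[
 i(x)=i\iff\Phi(\langle1,a_{\xi+1},x,i\rangle)\qquad(i<2).
\]
Thus \(\{x:i(x)=0\}\) is \(\Db^1_{n+3}\).

If \(x\in A_1\), then some \(s_\eta\) with \(\eta>\xi\) verifies
\(\theta_1(x)\), so \(i(x)=1\). If \(x\in A_0\), then some such
\(s_\eta\) verifies \(\theta_0(x)\). Every larger state in \(\Kc_\xi\)
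verifies \(\theta_0(x)\) as well, and hence does not verify
\(\theta_1(x)\). So \(i(x)=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The model \(V^*\) is a set-generic extension of \(L\) satisfying
\(\CH\). Propositions~\ref{prop:sep}, \ref{prop:wo} and~\ref{prop:reg}
give separation, the wellorder and regularity. For \(k\geq2\),
\(\Sb^1_k\)-separation is incompatible with a good \(\Db^1_k\)
wellorder \cite[Lemma~2.5]{piside}. Finally, \(\Pi^1_1\)-determinacy
implies that \(0^\#\) exists \cite{har78}, and \(0^\#\) does not exist
in a set-generic extension of \(L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Repeat the construction of Section~\ref{sec:iteration} without tasks
of the third kind and with all end-extensions of \(s_\xi\) in place of
\(\Kc_\xi\). Act on a real \(u\) only if \(u=\langle w,y\rangle\) and
\(w\) enumerates \(\{x:x\preceq_{s_\xi}y\}\). In that case require
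\(C(a_{\xi+1})=C(a_\xi)\cup\{[u]\}\), and at all other successor steps
require \(C(a_{\xi+1})=C(a_\xi)\). Suitable states exist by
Lemmas~\ref{lem:free} and~\ref{lem:exact}. The limit steps and
Propositions~\ref{prop:truth} and~\ref{prop:reg} are unchanged, as is
the failure of determinacy.

The union \(\prec\) of the orders \(\prec_{s_\xi}\) has type
\(\omega_1\). As in Lemma~\ref{lem:final},
\(\Phi(\langle w,y\rangle)\) holds exactly when \(w\) enumerates
\(\{x:x\preceq y\}\). So this relation is \(\Sigma^1_{n+3}\), and it
gives \(\Sigma^1_{n+3}\) definitions of both \(\prec\) and its
complement.
\end{proof}

\section*{Use of AI}

This paper, including its proofs, was written by an AI system. It has
not been refereed or formally verified.

\end{document}
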